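\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[body={16cm,22cm},centering]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\Pc}{\mathcal P}
\newcommand{\e}{\varepsilon}
\newcommand{\loc}{{\operatorname{loc}}}

\title[A short proof of the mean-field limit]{A short proof of the mean-field limit\\with square-integrable interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
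We give a short proof of the theorem of Bresch, Duerinckx, and Jabin on propagation of chaos for second-order particle systems with locally square-integrable forces, at zero or positive temperature. We keep their dual formulation, but replace the hierarchy of dual correlations by one scalar differential inequality, which follows from a moment count and is solved as in Yudovich's uniqueness argument. Neither compactness nor renormalization is used. As a by-product, one regularity assumption on the Vlasov solution is removed, and marginals of order $o(N)$ converge in total variation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $\Omega$ be $\R^d$ or $\T^d$, with $d\ge1$, and let $N\ge2$ identical particles move in the phase space $\D:=\Omega\times\R^d$ according to
\[
dX_i=V_i\,dt,\qquad dV_i=\frac1{N-1}\sum_{j:j\ne i}K(X_i-X_j)\,dt+\sqrt{2\alpha}\,dB_i,\qquad1\le i\le N.
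\]
Here $K:\Omega\to\R^d$ is the force kernel, the $B_i$ are independent Brownian motions, and $\alpha\ge0$ is the temperature. Newton's equations are the case $\alpha=0$. In the variables $z_i=(x_i,v_i)$, the joint density $F_N$ of the particles formally obeys the Liouville equation
\begin{equation}\label{eq:Liouville}
(\partial_t+L_N)F_N=0,\qquad L_N:=\sum_{i=1}^N\big(v_i\cdot\nabla_{x_i}-\alpha\Delta_{v_i}\big)+\frac1{N-1}\sum_{i\ne j}K(x_i-x_j)\cdot\nabla_{v_i}.
\end{equation}
The initial density $F_N^\circ$ is taken comparable to a product law, in the sense that
\begin{equation}\label{eq:init}
\limsup_{N\uparrow\infty}\int_{\D^N}\frac{|F_N^\circ|^2}{f_\circ^{\otimes N}}<\infty
\end{equation}
for some bounded probability density $f_\circ$ on $\D$. Propagation of chaos is the statement that the marginals
\[
F_{N,k}(z_1,\ldots,z_k):=\int_{\D^{N-k}}F_N\,dz_{k+1}\ldots dz_N
\]
approach $f^{\otimes k}$ as $N\uparrow\infty$, where $f$ solves the Vlasov equation
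\begin{equation}\label{eq:Vlasov}
\partial_tf+v\cdot\nabla_xf+(K\ast f)\cdot\nabla_vf=\alpha\Delta_vf,\qquad f|_{t=0}=f_\circ,
\end{equation}
with $K\ast f(x):=\int_\D K(x-x')f(z')\,dz'$.

\subsection{Main result}
Bresch, Duerinckx, and Jabin~\cite[Theorem~1.1]{BDJ} proved propagation of chaos for all forces that are locally square-integrable and bounded at infinity. Their theorem applies to every \emph{weak duality solution} of~\eqref{eq:Liouville}. This notion, recalled in Appendix~\ref{app}, allows for non-uniqueness and for loss of mass. Our purpose is to give an elementary proof of their theorem, in the following slightly stronger form.

\begin{theorem}[Square-integrable interactions]\label{th:main}
Assume that
\begin{equation}\label{eq:hyp-K}
0\le\alpha<\infty,\qquad K\in L^2_\loc(\Omega;\R^d),\qquad\sup_{|x|\ge1}|K(x)|<\infty.
\end{equation}
For each $N$, let $F_N$ be a nonnegative symmetric weak duality solution of~\eqref{eq:Liouville}, and suppose that the initial data $F_N^\circ$ are probability densities satisfying~\eqref{eq:init}. Let $T>0$ and let $f\in L^\infty(0,T;\Pc(\D)\cap L^\infty(\D))$ be a weak solution of~\eqref{eq:Vlasov} such that
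\begin{equation}\label{eq:hyp-f}
\rho_f:=\int_{\R^d}f\,dv\in L^\infty([0,T]\times\Omega),\qquad\nabla_v\sqrt f\in L^1(0,T;L^2(\D)).
\end{equation}
Then, for every $t\in[0,T]$ and all integers $1\le k_N\le N$ with $k_N/N\to0$,
\[
\big\|F_{N,k_N}(t)-f(t)^{\otimes k_N}\big\|_{L^1(\D^{k_N})}\to0\qquad\text{as $N\uparrow\infty$.}
\]
In particular, $F_{N,k}(t)\rightharpoonup f(t)^{\otimes k}$ narrowly for each fixed $k\ge1$.
\end{theorem}

\begin{remark}\
\begin{enumerate}[(a)]
\item \emph{Relation to the original statement:}\\
The theorem in~\cite{BDJ} asserts narrow convergence for fixed $k$, and for $\alpha=0$ it also assumes $K\ast f\in L^1(0,T;H^1_\loc(\Omega))$. That assumption serves to renormalize the limit hierarchy, which does not appear here.

\smallskip
\item \emph{Scope:}\\
As in the original theorem, there is no rate of convergence. We do not discuss the variants for other particle systems given in~\cite[Section~1.2]{BDJ}.
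\end{enumerate}
\end{remark}

\subsection{A scalar inequality in place of the hierarchy}\label{sec:method}
We show that events of probability $1-o(1)$ under $f(t)^{\otimes N}$ also have mass $1-o(1)$ under $F_N(t)$. The theorem then follows from the law of large numbers for independent particles.

The product $f^{\otimes N}$ solves the Liouville equation up to an error $U_Nf^{\otimes N}$, where $U_N$ is a normalized sum over pairs of particles. It is bounded in $L^2(f^{\otimes N})$, but it is not small. By duality, the question becomes whether a backward observable $0\le\Psi_N\le1$ whose mean is $o(1)$ at time $t$ still has mean $o(1)$ at time $0$. This mean evolves by
\[
\frac{d}{ds}\int_{\D^N}\Psi_Nf^{\otimes N}=\int_{\D^N}U_N\Psi_Nf^{\otimes N}.
\]
For its upper limit $m(s)$ as $N\uparrow\infty$, the Cauchy--Schwarz inequality gives $|m'|\le2\Lambda\sqrt m$ with some $\Lambda\in L^1(0,T)$, which does not prevent $m$ from leaving zero. We improve this to
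\begin{equation}\label{eq:intro}
|m'|\le p\,\Lambda\,m^{1-\frac1p}\qquad\text{for every even $p\ge2$,}
\end{equation}
and this family of inequalities does force $m\equiv0$.

The bound~\eqref{eq:intro} is what H\"older's inequality would give if we had $\|U_N\|_{L^p}\le p\Lambda$. For fixed $N$, however, $U_N$ may have no finite moment beyond the second. The point is the order of the limits. If the pair kernel in $U_N$ is truncated, the $p$th moment is controlled, as $N\uparrow\infty$, by the $L^2$ norm of the kernel alone. The truncation error is small in $L^2$ uniformly in $N$, so the truncation can be removed afterwards at no cost. This is done at each fixed time, and the dynamics itself is never modified.

\subsection{Comparison with previous results}

\subsubsection{Mean-field limits}
Lipschitz forces were treated in~\cite{BH,Dob}, mild power singularities in~\cite{HJ}, and bounded forces in~\cite{JW}. The statistic $U_N$ already drives the relative entropy estimate of Jabin and Wang~\cite{JW}, who bound its exponential moments by a combinatorial expansion. Our moment count rests on the same cancellations, but only needs the leading order in $N$ for fixed $p$.

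From~\cite[Section~2]{BDJ} we take the dual formulation, namely the identity of Lemma~\ref{lem:identity} (reproved below) and the idea of propagating backwards the closeness of an observable to a constant. The proof in~\cite[Sections~3--4]{BDJ} then expands the observable in dual correlations, derives their hierarchy, extracts weak limits, and proves uniqueness for the limit hierarchy by renormalization and a generating function. Lemma~\ref{lem:U} and the integration of~\eqref{eq:intro} replace all of these steps.

Later works refine the hierarchy, under further assumptions, to obtain rates~\cite{KJ} or to treat more singular forces~\cite{DJ1,NN}. Closest in spirit to the present paper is the work of Duerinckx and Jabin~\cite{DJ2}, which identifies the limit of the likelihood ratio $F_N/f^{\otimes N}$ by constructing an approximate Liouville flow from a Wick series, and deduces convergence in total variation for $k=o(N)$. It reaches forces outside $L^2_\loc$. Its main theorem concerns $\alpha=0$, short times, smooth positive $f$, and kernels with Sobolev regularity, so it does not contain Theorem~\ref{th:main}. In~\cite[Section~1.4]{DJ2}, the authors also observe that $U_N$ converges in law to a double Wiener--It\^o integral when $K\in L^2$, and they announce a non-hierarchical duality argument for the convergence of likelihood ratios in that case, with details deferred to a separate note. We have seen neither that note nor the recent manuscripts on likelihood ratios mentioned in the opening pages of~\cite{DJ2}. The proof below does not require identifying any limiting likelihood ratio or Gaussian dynamics.

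\subsubsection{Origin of the tools}
Letting $p\uparrow\infty$ in an inequality such as~\eqref{eq:intro} is Yudovich's uniqueness argument for the 2D Euler equation~\cite{Yu}. Tzvetkov~\cite{Tz} applied it to the measure of a transported set, in order to prove quasi-invariance of Gaussian measures under Hamiltonian flows; see also the earlier work of Cruzeiro~\cite{Cr}. Proposition~\ref{prop:typical} is a large-$N$ analogue, in which Le~Cam's contiguity~\cite{LC} takes the place of absolute continuity. The linear growth in $p$ is the classical one for the second Wiener chaos, which contains the limits of degenerate $U$-statistics of order two~\cite{Ja}. Combining such growth with H\"older's inequality is also how the level-$k$ inequalities for Boolean functions are obtained~\cite{OD}. No result from these references is used in the proofs.

\subsection{Organization of the paper}
Section~\ref{sec:dual} contains the duality identity and Section~\ref{sec:U} the estimate on $U_N$. They are combined in Section~\ref{sec:typical} to prove Theorem~\ref{th:main}. The notions of solution are recalled in Appendix~\ref{app}.

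\section{Dual formulation}\label{sec:dual}
The assumptions of Theorem~\ref{th:main} are in force from now on. The definition of weak duality solutions provides the following; see Appendix~\ref{app}. For every $t\in[0,T]$ and every measurable $\varphi:\D^N\to[-1,1]$, there is a \emph{backward observable} $(\Phi_N(s))_{0\le s\le t}$ with
\begin{equation}\label{eq:duality}
\Phi_N(t)=\varphi,\qquad|\Phi_N(s)|\le1,\qquad\int_{\D^N}\varphi\,F_N(t)=\int_{\D^N}\Phi_N(0)F_N^\circ,
\end{equation}
such that, for all $0\le s\le s'\le t$,
\begin{equation}\label{eq:weak}
\Big[\int_{\D^N}\Phi_NG\Big]_s^{s'}=\int_s^{s'}\!\!\int_{\D^N}\Phi_N\,(\partial_t+L_N)G.
\end{equation}
Here $G$ is any function that is Lipschitz in time with values in $C^2(\D^N)$ and is supported in a fixed compact set.

We wish to take $G=f^{\otimes N}$. By~\eqref{eq:hyp-f} we have $\nabla_vf=2\sqrt f\,\nabla_v\sqrt f\in L^1([0,T]\times\D)$, and $\nabla_vf=f\nabla_v\log f$ with the convention $\nabla_v\log f:=0$ on $\{f=0\}$. Following~\cite{BDJ}, set
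\[
K_f(z,z'):=\big(K(x-x')-K\ast f(x)\big)\cdot\nabla_v\log f(z).
\]
By~\eqref{eq:hyp-K} and the bound on $\rho_f$, there is $\kappa<\infty$ such that, at almost every time,
\begin{equation}\label{eq:kappa}
\sup_{x\in\Omega}\int_\D|K(x-x')|^2f(z')\,dz'\le\kappa^2.
\end{equation}
In particular $|K\ast f|\le\kappa$. Bounding the variance in $z'$ by the second moment, we also get
\begin{equation}\label{eq:Lambda}
\Lambda:=\|K_f\|_{L^2(f^{\otimes2})}\le2\kappa\|\nabla_v\sqrt f\|_{L^2(\D)},\qquad\text{hence}\quad\Lambda\in L^1(0,T).
\end{equation}
Moreover, $K_f$ is centered in each variable:
\begin{equation}\label{eq:centered}
\int_\D K_f(z,z')f(z')\,dz'=0,\qquad\int_\D K_f(z,z')f(z)\,dz=0.
\end{equation}
The first identity is the definition of $K\ast f$, and the second follows from $\int_{\R^d}\nabla_vf\,dv=0$. Finally, for a function $h$ on $\D^2$, write
\[
U_N[h]:=\frac1{N-1}\sum_{i\ne j}h(z_i,z_j).
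\]

\begin{lemma}[Duality identity]\label{lem:identity}
Every backward observable satisfies, for $0\le s\le s'\le t$,
\begin{equation}\label{eq:identity}
\Big[\int_{\D^N}\Phi_Nf^{\otimes N}\Big]_s^{s'}=\int_s^{s'}\!\!\int_{\D^N}U_N[K_f]\,\Phi_N\,f^{\otimes N}.
\end{equation}
\end{lemma}

\begin{proof}
Let $P:=\partial_t+v\cdot\nabla_x-\alpha\Delta_v$. For regular $g$, the product rule gives
\begin{equation}\label{eq:product}
(\partial_t+L_N)g^{\otimes N}=\frac1{N-1}\sum_{i\ne j}\Big(Pg(z_i)+K(x_i-x_j)\cdot\nabla_vg(z_i)\Big)\prod_{l\ne i}g(z_l).
\end{equation}
For $g=f$ we have $Pf=-(K\ast f)\cdot\nabla_vf\in L^1([0,T]\times\D)$, and the right-hand side equals $U_N[K_f]f^{\otimes N}$. So~\eqref{eq:identity} is~\eqref{eq:weak} with $G=f^{\otimes N}$. It remains to justify this choice by a regularization at fixed $N$.

Take $\chi\in C_c^\infty(\R^d;[0,1])$ equal to $1$ near the origin, and let $\chi_\e(z):=\chi(\e^2x)\chi(\e v)$, omitting the first factor if $\Omega=\T^d$. Let $\eta_\e\ge0$ be a standard mollifier on $\D$ of width $\e$ in $x$ and $\e^2$ in $v$. These scales ensure that
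\begin{equation}\label{eq:cutoff}
\|v\cdot\nabla_x\chi_\e\|_{L^\infty}+\|\nabla_v\chi_\e\|_{L^\infty}+\|\Delta_v\chi_\e\|_{L^\infty}+\|v\cdot\nabla_x\eta_\e\|_{L^1}\le C\e.
\end{equation}
Set $f_\e:=\chi_\e(\eta_\e\ast f)$. By the weak formulation~\eqref{eq:Vlasov-weak} of the Vlasov equation, $f_\e$ is Lipschitz in time with values in $C^2$, so $G=f_\e^{\otimes N}$ is allowed in~\eqref{eq:weak}. For every $s$ we have $\|f_\e(s)\|_{L^1}\le1$ and $f_\e(s)\to f(s)$ in $L^1(\D)$ as $\e\downarrow0$. Next,
\[
Pf_\e=\chi_\e(\eta_\e\ast Pf)+\chi_\e\big((v\cdot\nabla_x\eta_\e)\ast f\big)+(P\chi_\e)(\eta_\e\ast f)-2\alpha\nabla_v\chi_\e\cdot(\eta_\e\ast\nabla_vf),
\]
and the last three terms are $O(\e)$ in $L^1([0,T]\times\D)$ by~\eqref{eq:cutoff}. Thus $Pf_\e\to Pf$ in that space, and likewise $\nabla_vf_\e\to\nabla_vf$. Since $f_\e$ is dominated by an average of translates of $f$, it also satisfies~\eqref{eq:kappa}. The Cauchy--Schwarz inequality in $z'$ therefore yields
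\begin{multline*}
\int_{\D^2}|K(x-x')|\,\big|\nabla_vf_\e(z)f_\e(z')-\nabla_vf(z)f(z')\big|\,dz\,dz'\\
\le\kappa\|\nabla_vf_\e-\nabla_vf\|_{L^1(\D)}+\sqrt2\,\kappa\,\|\nabla_vf\|_{L^1(\D)}\|f_\e-f\|_{L^1(\D)}^{1/2},
\end{multline*}
which tends to $0$ in $L^1(0,T)$ by dominated convergence. Hence the right-hand side of~\eqref{eq:product} with $g=f_\e$ converges to $U_N[K_f]f^{\otimes N}$ in $L^1([0,T]\times\D^N)$. As $\Phi_N$ is bounded, we may let $\e\downarrow0$ in~\eqref{eq:weak}.
\end{proof}

\section{Degenerate $U$-statistics}\label{sec:U}
The next lemma is the main estimate. It concerns independent variables only and involves no dynamics.

\begin{lemma}\label{lem:U}
Let $\mu$ be a probability measure on $\D$, and denote by $\E$ the integral with respect to $\mu^{\otimes N}$. Let $h\in L^2(\mu^{\otimes2})$, with norm $\|h\|$, be centered in each variable. Then
\begin{equation}\label{eq:U-L2}
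\E\big[U_N[h]^2\big]\le4\|h\|^2.
\end{equation}
Moreover, for all measurable $\Psi_N:\D^N\to[0,1]$ and every even $p\ge2$,
\begin{equation}\label{eq:U-main}
\limsup_{N\uparrow\infty}\big|\E\big[U_N[h]\Psi_N\big]\big|\le p\,\|h\|\,\Big(\limsup_{N\uparrow\infty}\E[\Psi_N]\Big)^{1-\frac1p}.
\end{equation}
\end{lemma}

\begin{proof}
By centering, $h(z_i,z_j)$ and $h(z_{i'},z_{j'})$ are orthogonal unless $\{i,j\}=\{i',j'\}$. This gives $\E[U_N[h]^2]\le\frac{2N}{N-1}\|h\|^2$, hence~\eqref{eq:U-L2}.

Now let $g$ be a \emph{bounded} kernel, centered in each variable, and expand
\[
\E\big[U_N[g]^p\big]=\frac1{(N-1)^p}\sum_{i_1\ne j_1}\cdots\sum_{i_p\ne j_p}\E\Big[\prod_{l=1}^pg(z_{i_l},z_{j_l})\Big].
\]
A term vanishes if some label occurs exactly once among the $2p$ indices $i_1,j_1,\ldots,i_p,j_p$. The remaining terms are of two kinds.
\begin{enumerate}[---]
\item Terms with at most $p-1$ distinct labels. There are at most $p^{2p}N^{p-1}$ of them, each bounded by $\|g\|_{L^\infty}^p$, so their contribution vanishes as $N\uparrow\infty$.
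\item Terms with $p$ distinct labels, each occurring twice. Such a term is specified by a pairing of the $2p$ indices and a label for each pair, so there are at most $1\cdot3\cdots(2p-1)\,N^p$ of them. Each is bounded by $\|g\|^p$. Indeed, since $i_l\ne j_l$, every variable appears in exactly two factors. Integrate the variables one at a time, using the Cauchy--Schwarz inequality to replace these two factors by their $L^2(\mu)$ norms in that variable. At the end, every factor has become $\|g\|$.
\end{enumerate}
Since $1\cdot3\cdots(2p-1)\le p^p$ by the inequality of arithmetic and geometric means, we obtain
\begin{equation}\label{eq:moments}
\limsup_{N\uparrow\infty}\E\big[U_N[g]^p\big]^{\frac1p}\le p\,\|g\|.
\end{equation}

By H\"older's inequality, the bounds $0\le\Psi_N\le1$, and~\eqref{eq:U-L2} applied to $h-g$,
\[
\big|\E\big[U_N[h]\Psi_N\big]\big|\le\E\big[U_N[g]^p\big]^{\frac1p}\,\E[\Psi_N]^{1-\frac1p}+2\|h-g\|.
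\]
Let first $N\uparrow\infty$, using~\eqref{eq:moments}, and then $g\to h$ in $L^2(\mu^{\otimes2})$. Such kernels $g$ are obtained by truncating $h$ and centering again in each variable, since centering is an orthogonal projection that preserves boundedness. This proves~\eqref{eq:U-main}.
\end{proof}

\section{Propagation of typical events}\label{sec:typical}
We now combine the two lemmas to transfer events of high probability from the product law to the particle system.

\begin{proposition}\label{prop:typical}
For every $t\in[0,T]$ and all measurable sets $A_N\subset\D^N$,
\[
\int_{A_N}f(t)^{\otimes N}\to1\qquad\Longrightarrow\qquad\int_{A_N}F_N(t)\to1.
\]
\end{proposition}

\begin{proof}
Let $\Phi_N$ be a backward observable with $\Phi_N(t)=\mathbf 1_{A_N}$. For $0\le s\le t$, set
\[
\Psi_N:=\tfrac12(1-\Phi_N),\qquad m_N(s):=\int_{\D^N}\Psi_N(s)f(s)^{\otimes N},\qquad m(s):=\limsup_{N\uparrow\infty}m_N(s).
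\]
Then $0\le\Psi_N\le1$ by~\eqref{eq:duality}, and $m(t)=0$ by assumption. Since $U_N[K_f]$ has mean zero under $f^{\otimes N}$, Lemma~\ref{lem:identity} gives, for $0\le s\le s'\le t$,
\[
m_N(s')-m_N(s)=\int_s^{s'}\!\Big(\int_{\D^N}U_N[K_f]\,\Psi_N\,f^{\otimes N}\Big).
\]
By~\eqref{eq:Lambda} and~\eqref{eq:centered}, Lemma~\ref{lem:U} applies at almost every time with $\mu=f$ and $h=K_f$. The inner integral is bounded by $2\Lambda\in L^1(0,T)$ in view of~\eqref{eq:U-L2}. Fatou's lemma and~\eqref{eq:U-main} then yield, for every even $p\ge2$,
\[
|m(s')-m(s)|\le\limsup_{N\uparrow\infty}|m_N(s')-m_N(s)|\le p\int_s^{s'}\Lambda\,m^{1-\frac1p}.
\]
Thus $m$ is absolutely continuous and satisfies~\eqref{eq:intro}. For $\delta>0$, the derivative of $(m+\delta)^{1/p}$ is therefore bounded by $\Lambda$ in absolute value. Integrating and letting $\delta\downarrow0$, we find
\[
m(s)^{\frac1p}\le m(s')^{\frac1p}+\int_s^{s'}\Lambda.
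\]
If $m(s')=0$ and $\int_s^{s'}\Lambda\le\frac12$, then $m(s)\le2^{-p}$ for every even $p$, that is, $m(s)=0$. Starting from $m(t)=0$, we reach $m(0)=0$ in finitely many such steps.

Finally, by~\eqref{eq:duality}, the Cauchy--Schwarz inequality, and~\eqref{eq:init},
\[
0\le1-\int_{A_N}F_N(t)=2\int_{\D^N}\Psi_N(0)F_N^\circ\le2\,m_N(0)^{\frac12}\Big(\int_{\D^N}\frac{|F_N^\circ|^2}{f_\circ^{\otimes N}}\Big)^{\frac12}\to0.\qedhere
\]
\end{proof}

It remains to apply this to the events given by the law of large numbers.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix $t\in[0,T]$, which we omit from the notation. Write $k=k_N$ and $n:=\lfloor N/k\rfloor$, so that $n\to\infty$. Let $\sigma:=\operatorname{sign}(F_{N,k}-f^{\otimes k})$, and average it over $n$ disjoint blocks of particles:
\[
Y_N:=\frac1n\sum_{l=1}^n\sigma\big(z_{(l-1)k+1},\ldots,z_{lk}\big)-\int_{\D^k}\sigma f^{\otimes k}.
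\]
Under $f^{\otimes N}$, this variable is centered and has variance at most $1/n$. By Chebyshev's inequality, the set $A_N:=\{|Y_N|\le n^{-1/4}\}$ has probability at least $1-n^{-1/2}$. Proposition~\ref{prop:typical}, applied to $A_N$ and to $\D^N$, gives
\[
\int_{A_N}F_N\to1,\qquad M_N:=\int_{\D^N}F_N\to1.
\]
As $F_N\ge0$ and $|Y_N|\le2$, it follows that $\int_{\D^N}Y_NF_N\to0$. By symmetry of $F_N$, we conclude
\[
\|F_{N,k}-f^{\otimes k}\|_{L^1(\D^k)}=\int_{\D^N}Y_NF_N+(M_N-1)\int_{\D^k}\sigma f^{\otimes k}\to0.\qedhere
\]
\end{proof}

\appendix
\section{Notions of solution}\label{app}

\subsection{Liouville equation}
The following notion is that of~\cite[Definition~A.1]{BDJ}. We state it for real-valued functions, to which one reduces by taking real parts.

\begin{definition}
Let $F_N^\circ\in L^1(\D^N)$. A function $F_N\in L^\infty_\loc(\R^+;L^1(\D^N))$, weakly continuous in time with values in $L^1_\loc(\D^N)$, is a \emph{weak duality solution} of~\eqref{eq:Liouville} with initial data $F_N^\circ$ if the following holds. For all $t>0$ and $\varphi\in L^\infty(\D^N)$, there is a weakly-$*$ continuous map $\Phi_N:(-\infty,t]\to L^\infty(\D^N)$, with $\|\Phi_N\|_{L^\infty}\le\|\varphi\|_{L^\infty}$, such that
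\begin{equation}\label{eq:def-weak}
\int_{-\infty}^t\int_{\D^N}\Phi_N\,(\partial_t+L_N)G=\int_{\D^N}\varphi\,G(t)\qquad\text{for all $G\in C_c^\infty((-\infty,t]\times\D^N)$,}
\end{equation}
and
\[
\int_{\D^N}\varphi\,F_N(t)=\int_{\D^N}\Phi_N(0)F_N^\circ.
\]
\end{definition}

We call $F_N$ symmetric if each $F_N(t)$ is invariant under permutations of the particles. In~\cite{BDJ} it is also required that $\Phi_N$ can be chosen symmetric when $\varphi$ is, which we do not need.

Let us check~\eqref{eq:duality} and~\eqref{eq:weak}. By weak-$*$ continuity, the bound on $\Phi_N$ holds at every time. Inserting time cutoffs in~\eqref{eq:def-weak} and using the same continuity gives $\Phi_N(t)=\varphi$, as well as~\eqref{eq:weak} for smooth $G$. Since the coefficients of $L_N$ are locally integrable, mollification of $G$ extends~\eqref{eq:weak} to the class stated in Section~\ref{sec:dual}. For $t=0$ we have $F_N(0)=F_N^\circ$ and simply take $\Phi_N(0)=\varphi$.

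\subsection{Vlasov equation}
As usual, a bounded weak solution $f$ of~\eqref{eq:Vlasov} is identified with its weakly-$*$ continuous representative in $L^\infty(\D)$. Thus $f(t)\ge0$ is defined for every $t\in[0,T]$, and
\begin{equation}\label{eq:Vlasov-weak}
\int_\D\psi f(t)=\int_\D\psi f_\circ+\int_0^t\!\int_\D f\,\big(v\cdot\nabla_x+(K\ast f)\cdot\nabla_v+\alpha\Delta_v\big)\psi\qquad\text{for all $\psi\in C_c^\infty(\D)$.}
\end{equation}
For $\psi=\chi_\e$, the last term is $O(\e)$ by~\eqref{eq:cutoff} and the bound $|K\ast f|\le\kappa$. Letting $\e\downarrow0$ shows that $f(t)$ is a probability density for every $t\in[0,T]$, as was used above.

\end{document}
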